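\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\let\emptyset\varnothing

\title{Tower Gaps of Almost Full Height from One Extra Colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $k$-uniform hypergraphs whose $2$-colour Ramsey numbers are linear in their order and whose $3$-colour Ramsey numbers are at least a tower of height $k-29$. This is best possible apart from the constant $29$, and it improves a separation of height $\Omega(\log\log k)$ that Dubroff, Gir\~ao, Hurley, and Yap obtained with a number of colours depending on $k$. The same holds for $q$ and $q+1$ colours, with a constant depending only on $q$. We also find the tower height of the $q$-colour Ramsey numbers of generalized hedgehogs up to a small error, which proves a conjecture of the same authors.
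\end{abstract}

\maketitle

\section{Introduction}

For a $k$-uniform hypergraph $G$, the Ramsey number $r_k(G;q)$ is the least $N$ for which every $q$-colouring of the edges of the complete hypergraph $K_N^{(k)}$ contains a monochromatic copy of $G$. We abbreviate $r_k(K_t^{(k)};q)$ to $r_k(t;q)$. These numbers are measured against the towers $T_1(x)=x$ and $T_{h+1}(x)=2^{T_h(x)}$, and it is convenient to set $T_h(x)=x$ for $h<1$. Erd\H{o}s and Rado~\cite{ER} proved that, for fixed $k,q\geq 2$,
\begin{equation}\label{eq:ER}
r_k(t;q)\leq T_k(O(t)).
\end{equation}
The stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{GRS}) shows that this height is correct for $q\geq4$. With two colours and $k\geq 3$ it falls one level short, and whether the number of colours really matters for cliques is a famous problem of Erd\H{o}s.

For other hypergraphs it certainly matters. The \emph{generalized hedgehog} $H_t^{(k)}(s)$ is obtained from a \emph{body} of $t$ vertices by extending each $s$-subset of the body to a $k$-edge with $k-s$ new vertices of its own. Conlon, Fox, and R\"odl~\cite{CFR} showed that the Ramsey number of $H_t^{(3)}(2)$ is polynomial in $t$ with two colours and exponential with four, and they asked whether towers of every height can occur in place of the exponential. Dubroff, Gir\~ao, Hurley, and Yap~\cite[Theorem 1.2]{DGHY} proved that they can. For the \emph{balanced hedgehog} $\hat H_t=H_t^{(2k+1)}(k+1)$, some function $q(k)$, and large $t$, they obtained
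\begin{equation}\label{eq:DGHY}
r_{2k+1}(\hat H_t;2)\leq t^{k+3}
\quad\text{and}\quad
r_{2k+1}(\hat H_t;q(k))\geq T_{\lfloor c\log_2\log_2k\rfloor}(t).
\end{equation}
Related work treats $3$-uniform hedgehogs in two colours~\cite{ABP,FL}, fixed hypergraphs in many colours~\cite{BFS}, and monotone paths spanning few colours~\cite{CLT}, but to our knowledge \eqref{eq:DGHY} is still the largest separation known. Its height is far below the ceiling set by \eqref{eq:ER}, and it uses many colours.

\begin{question}
If a family of $k$-uniform hypergraphs has polynomial $2$-colour Ramsey numbers, how high a tower can its multicolour Ramsey numbers reach, and how many colours are needed to get there?
\end{question}

Our main result determines the height up to an additive constant, and shows that one extra colour is enough.

\begin{theorem}\label{thm:main}
Let $q\geq2$, $C=4q^2+4q+5$, and $k>C$. For infinitely many $n$ there is a $k$-uniform hypergraph $G$ on $n$ vertices such that
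\begin{enumerate}[(a)]
\item $r_k(G;q)\leq (q+1)n$, and
\item $r_k(G;q+1)\geq T_{k-C}(n)$.
\end{enumerate}
\end{theorem}

For $q=2$ this reads $r_k(G;2)\leq3n$ and $r_k(G;3)\geq T_{k-29}(n)$. By \eqref{eq:ER}, no fixed number of colours can give more than $T_k(O(n))$. The hypergraph $G$ is a disjoint union of copies of the hypergraph in the next statement.

\begin{theorem}\label{thm:core}
Let $q\geq2$, $m=q(q+1)$, and $k\geq2m+4$. There are $c\geq1$ and $k$-uniform hypergraphs $F_t$, with between $t$ and $ct$ vertices, such that for all large $t$,
\[
r_k(F_t;q)\leq T_{2m+3}(t^c)
\quad\text{and}\quad
r_k(F_t;q+1)\geq T_{k-2m-2}(t/c).
\]
\end{theorem}

Balanced hedgehogs could not have been used here, since their tower height never exceeds about half their uniformity. This is part of our second result, which locates the tower height of every generalized hedgehog for every number of colours.

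\begin{theorem}\label{thm:hedgehog}
For all $q\geq2$ and $\eps>0$ there is $C'$ with the following property. Let $k>s\geq2$ and $h=s-\lfloor\frac{k-s}{q-1}\rfloor$. Then for all large $t$,
\[
T_{\lfloor h-C'(k-s)^{\eps}\rfloor}(t)\leq r_k(H_t^{(k)}(s);q)\leq T_h(t^{3s}).
\]
\end{theorem}

\begin{corollary}\label{cor:balanced}
Fix $q\geq3$ and $\eps>0$. For every $k$ and all large $t$, the number $r_{2k+1}(\hat H_t;q)$ lies between two towers in $t$ of height $\frac{q-2}{q-1}k+O(k^\eps)$.
\end{corollary}

So for the very hypergraphs in \eqref{eq:DGHY}, three colours already give height $(\frac12-o(1))k$. Letting $q$ grow slowly with $k$ gives height $(1-o(1))k$, which is asymptotically best possible. Taking instead $q=2$ and $s=k-1$ proves Conjecture~5.4 of~\cite{DGHY}.

\begin{corollary}\label{cor:conjecture}
There is an absolute constant $\ell$ such that $r_k(H_t^{(k)}(k-1);2)\geq T_{k-\ell}(t)$ for all $k\geq3$ and all large $t$.
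\end{corollary}

The idea behind Theorem~\ref{thm:core} is as follows. Take a long sequence of blocks of vertices, and consider the edges that meet at most $m$ blocks twice and all other blocks at most once. At a cost of $O(m)$ exponentials, however large $k$ is, we can make the colour of such an edge depend only on where its doubled blocks sit. With $q$ colours, some colour then allows us to add between $1$ and $q$ doubled blocks near any prescribed position. In a stepping-up colouring, on the other hand, either the blocks pass down to the next uniformity, or each doubled block creates a local maximum in the $\delta$-sequence. Counting local maxima modulo $q+1$ rules out the second alternative.

\subsection{Outline}
Section~\ref{sec:ties} contains the two Ramsey-type results needed for the upper bound in Theorem~\ref{thm:core}. Section~\ref{sec:step} gives the colouring and proves Theorems~\ref{thm:core} and~\ref{thm:main}. Theorem~\ref{thm:hedgehog} is proved in Section~\ref{sec:hedgehogs}, and we close with some open problems.

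\section{Ramsey Theory of Tie Sets}\label{sec:ties}

In this section and the next we fix $q\geq2$, $m=q(q+1)$, and $k\geq2m+4$. To find the \emph{tie set} of a list of $j$ integers, sort the list as $a_1\leq\dots\leq a_j$ and take $\{i\in[j-1]:a_i=a_{i+1}\}$. Call a set of integers \emph{sparse} if no two of its elements are consecutive. We only allow ties at positions in
\[
E=\{i\in[k-1]:|k-2i|\equiv0\text{ or }3\pmod 4\}.
\]
Successive integers satisfying this congruence differ by $2$, except for one difference of $3$ when $k$ is odd. Hence $E$ is sparse, and every interval of $2m+1$ integers in $[k-1]$ contains at least $m$ elements of $E$. Moreover, $E$ is invariant under $i\mapsto k-i$. Let $\cD$ be the family of subsets of $E$ of size at most $m$.

\subsection{Rich Families}
We call $\cP\subseteq\cD$ \emph{rich} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} any two elements of $E$ lie in a common member of $\cP$, and
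\item\label{R2} for every interval $I\subseteq[k-1]$ of size $2m+1$ there are $D\subsetneq D'$ in $\cP$ with $D\cap I\neq\emptyset$, $D'\setminus D\subseteq I$, and $|D'\setminus D|\leq q$.
\end{enumerate}
Richness is preserved by the reflection $i\mapsto k-i$. If we colour $D\in\cD$ by $|D|$ modulo $q+1$, no colour class is rich. With one colour fewer, a rich class cannot be avoided.

\begin{lemma}\label{lem:rich}
Every $q$-colouring of $\cD$ has a rich colour class.
\end{lemma}

\begin{proof}
Suppose not. Number the colours so that each colour $i\leq p$ violates \ref{R2} on an interval $I_i$, and each of the other $q-p$ colours violates \ref{R1} on some pair. Let $X$ be the union of these pairs. Since $|X|+p(q+1)\leq m$, we can greedily choose disjoint sets $Y_i\subseteq(I_i\cap E)\setminus X$ of size $q+1$ for $i\in[p]$.

For $a\in[q+1]^p$, let $D(a)\in\cD$ consist of $X$ together with the $a_i$ smallest elements of $Y_i$ for each $i$. As $D(a)$ contains $X$, its colour lies in $[p]$. If $a$ and $a'$ differ only in coordinate $i$, then $D(a)$ and $D(a')$ cannot both have colour $i$, since they would satisfy \ref{R2} on $I_i$. Each colour in $[p]$ therefore accounts for at most a $1/(q+1)$ fraction of the vectors $a$. This is impossible because $p\leq q$.
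\end{proof}

We will use several rich families at once, while deleting positions from either end. The following property survives these deletions. Let $\Gamma$ be a finite non-empty set, and let $(\cP_\gamma)_{\gamma\in\Gamma}$ be families of sparse subsets of $[j-1]$. They form a \emph{flexible system on $[j-1]$} if, for every $\beta\in\Gamma$ and every interval $I\subseteq[j-1]$ of size $2m+1$, there are sets $D_\gamma\in\cP_\gamma$ for $\gamma\in\Gamma$ and a set $X\subseteq D_\beta\cap I$ such that
\begin{equation}\label{eq:flexible}
|X|\leq q,\qquad D_\beta\setminus X\in\cP_\beta,\qquad
\bigcap_{\gamma\in\Gamma}D_\gamma\text{ meets both $X$ and $I\setminus X$}.
\end{equation}

\begin{lemma}\label{lem:flexible}
Any rich families $(\cP_\gamma)_{\gamma\in\Gamma}$ form a flexible system on $[k-1]$. A flexible system on $[j-1]$ stays flexible when all its sets are reflected by $i\mapsto j-i$, and it becomes a flexible system on $[j-2]$ when all its sets are intersected with $[j-2]$.
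\end{lemma}

\begin{proof}
Given $\beta$ and $I$, take $D\subsetneq D'$ in $\cP_\beta$ from \ref{R2}, and put $D_\beta=D'$ and $X=D'\setminus D$. Fix one element of $X$ and one of $D\cap I$. For $\gamma\neq\beta$, use \ref{R1} to choose $D_\gamma$ containing both. This gives \eqref{eq:flexible}. For the other two assertions, reflect or truncate the sets in \eqref{eq:flexible}.
\end{proof}

\subsection{Homogeneous Blocks}
Given disjoint sets $W_1,\dots,W_L$, the tie set of a $k$-subset of their union is the tie set of the list that contains $i$ once for each of its vertices in $W_i$. The point of the next theorem is that the height of the tower does not depend on $k$ or $L$.

\begin{theorem}\label{thm:blocks}
For every $L$ there is $c=c(k,q,L)$ such that the following holds for large $n$. In every $q$-colouring of $K_N^{(k)}$ with $N\geq T_{2m+3}(n^c)$, there are disjoint $n$-sets $W_1,\dots,W_L$ such that, for each $D\in\cD$, all $k$-subsets of their union with tie set $D$ have the same colour.
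\end{theorem}

A \emph{selection} from disjoint sets $X_1,\dots,X_L$ is a tuple $S=(S_1,\dots,S_L)$ with $S_i\subseteq X_i$ and $|S_i|\in\{1,2\}$. Its \emph{type} is $\{i:|S_i|=2\}$. We first show that two exponentials suffice to make a colouring ignore the first pair of a selection and everything before it. The proof adapts the density argument behind the multidimensional Ramsey theorem of Gir\~ao, Kronenberg, and Scott~\cite{GKS}, which concerns selections with exactly one pair.

\begin{lemma}\label{lem:pass}
For all $L,r\geq2$ there is $c$ such that the following holds for large $M$. Let $\chi$ be an $r$-colouring of the selections from sets $X_1,\dots,X_L$ of size at least $T_3(M^c)$. Then there are $M$-sets $U_i\subseteq X_i$ such that, among the selections from $U_1,\dots,U_L$,
\begin{enumerate}[(i)]
\item all those of empty type have the same colour, and
\item if the type of $S$ has least element $i$, then $\chi(S)$ is determined by $i$ and $(S_{i+1},\dots,S_L)$.
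\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=r^{M^{2L}}$ and $R=Q^{QM}$, so that $R\geq r_2(M;Q)$. Define
\[
N_L=2rR,\qquad N_{i-1}=2QN_i^{M+1},\qquad \eps_i=2R/N_i.
\]
Then $\eps_L=1/r$ and $\eps_{i-1}=\eps_i/(2QN_i^M)$. Every $N_i$ is at most $N_L^{(M+2)^L}$, which is at most $T_3(M^c)$ for a suitable $c$. We may thus assume $|X_i|=N_i$.

We choose $U_L,\dots,U_1$ in this order, along with sets $P_i\subseteq X_1\times\dots\times X_i$ of density at least $\eps_i$. The empty product is a single point. Let $P_L$ be a largest colour class among the selections of empty type.

Suppose that $P_i$ and $U_{i+1},\dots,U_L$ have been chosen, where $i\geq1$. For at least an $\eps_i/2$ fraction of the points $x\in X_1\times\dots\times X_{i-1}$, the fibre $\{y:(x,y)\in P_i\}$ has at least $\eps_iN_i/2=R$ elements. For each such $x$, colour every pair $S_i$ in the fibre by the function
\[
(S_{i+1},\dots,S_L)\longmapsto\chi(\{x_1\},\dots,\{x_{i-1}\},S_i,S_{i+1},\dots,S_L)
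\]
on selections from $U_{i+1},\dots,U_L$. There are at most $Q$ such functions, so the fibre contains a monochromatic $M$-set. There are at most $QN_i^M$ possibilities for this set and its colour. Hence one $M$-set $U_i$ and one function serve for all $x$ in a set $P_{i-1}$ of density at least $\eps_{i-1}$.

At the end, $P_0$ is non-empty and $P_{i-1}\times U_i\subseteq P_i$ for all $i$. It follows that $U_1\times\dots\times U_i\subseteq P_i$ for all $i$. Now (i) holds by the choice of $P_L$, and (ii) holds by the choice of $P_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We first prove the following by induction on $p\geq0$. For all $L',r\geq2$ there is $c$ such that, if $n$ is large and $\chi$ is an $r$-colouring of the selections from $L'$ sets of size at least $T_{2p+3}(n^c)$, then these sets have $n$-subsets on which the colour of a selection with at most $p$ pairs depends only on its type.

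The case $p=0$ is Lemma~\ref{lem:pass}(i). For $p\geq1$, let $c_0$ be the constant for $p-1$ and $r^{L'}$ colours. Apply Lemma~\ref{lem:pass} with $M=\lceil T_{2p+1}(n^{c_0})\rceil$ to obtain sets $U_i$; taking $c=c_0+1$ leaves enough room for this. Fix a vertex and a pair in each $U_i$. For a selection $S$ from these sets, form $S^{(i)}$ by replacing $S_1,\dots,S_{i-1}$ with the fixed vertices and $S_i$ with the fixed pair. Apply the induction hypothesis to the colouring
\[
\chi'(S)=\big(\chi(S^{(1)}),\dots,\chi(S^{(L')})\big).
\]
Let $S$ be a selection from the resulting $n$-sets with between $1$ and $p$ pairs, the first being $S_i$, and obtain $S'$ by deleting one vertex of $S_i$. By Lemma~\ref{lem:pass}(ii), $\chi(S)$ is the $i$th entry of $\chi'(S')$, and so it depends only on the type of $S$. Selections of empty type are covered by Lemma~\ref{lem:pass}(i). This completes the induction.

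Now put $L'=r_k(L+k;q^{|\cD|})$ and split $[N]$ into $L'$ intervals of almost equal length. Colour each selection by listing, in lexicographic order, the colours of the $k$-subsets of its union. The number of colours is bounded in terms of $k$, $q$, and $L$, so the case $p=m$ gives $L'$ blocks of size $n$. Consider two $k$-sets with tie sets in $\cD$ that meet each block in the same number of vertices. Adding one vertex from every block they miss, we obtain selections of the same type, with at most $m$ pairs, in which the two sets occupy the same positions. So the two sets have the same colour.

Finally, label each $k$-set $A\subseteq[L']$ by recording, for every $D\in\cD$, the colour of the edges with tie set $D$ that meet exactly the blocks indexed by the first $k-|D|$ elements of $A$. Some $L+k$ indices have all their $k$-subsets labelled alike, and the first $L$ of them give the required blocks.
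\end{proof}

\section{Stepping Up with One More Colour}\label{sec:step}

Order $\{0,1\}^N$ lexicographically, and let $\delta(v,v')$ be the \emph{first} coordinate in which $v$ and $v'$ differ. (In~\cite{DGHY} it is the last, so maxima and minima are interchanged.) We use the standard facts that, for $v<v'<v''$,
\begin{equation}\label{eq:delta}
\delta(v,v')\neq\delta(v',v'')
\quad\text{and}\quad
\delta(v,v'')=\min\{\delta(v,v'),\delta(v',v'')\}.
\end{equation}
The \emph{$\delta$-sequence} of $\{v_1<\dots<v_j\}$ is $(\delta_1,\dots,\delta_{j-1})$, where $\delta_i=\delta(v_i,v_{i+1})$. The set is \emph{monotone} if this sequence is strictly increasing or strictly decreasing. A \emph{peak} is an index $i\in[2,j-2]$ with $\delta_{i-1}<\delta_i>\delta_{i+1}$.

Let $w=2m+3$ and let $d$ be a positive integer. For $w\leq j\leq k$ we define an ordered set $\Omega_j$ and a colouring $\psi_j$ of its $j$-subsets by residues modulo $q+1$. Let $\Omega_w=[d]$ and let $\psi_w$ be constant. For $j>w$, identify the ordered set $\Omega_{j-1}$ with $[N]$, let $\Omega_j=\{0,1\}^N$, and put
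\[
\psi_j(e)=
\begin{cases}
\psi_{j-1}(\{\delta_1,\dots,\delta_{j-1}\})&\text{if $e$ is monotone};\\
\text{the number of peaks of $e$, modulo $q+1$}&\text{otherwise}.
\end{cases}
\]
The first line is the rule of Erd\H{o}s and Hajnal. Counts of local extrema have been used in stepping up before, for instance by Mubayi and Suk~\cite{MS}. Note that $|\Omega_k|=T_{k-2m-2}(d)$.

We next describe the structure that passes from $\Omega_j$ down to $\Omega_{j-1}$. Fix a finite non-empty set $\Gamma$. For points of the grid $[L]^\Gamma$, write $x\leq y$ if $x(\gamma)\leq y(\gamma)$ for all $\gamma$, and $x\ll y$ if all these inequalities are strict. An \emph{$(L,t)$-array} in $\Omega_j$ is a family of $t$-sets $B_x\subseteq\Omega_j$, indexed by $x\in[L]^\Gamma$, such that $\max B_x<\min B_y$ whenever $x\leq y$ and $x\neq y$.

Given a flexible system $(\cP_\gamma)$ on $[j-1]$, a set $\{v_1<\dots<v_j\}$ is \emph{admissible} if there are $x_1\leq\dots\leq x_j$ with $v_i\in B_{x_i}$ such that, for every $\gamma$, the tie set of $x_1(\gamma),\dots,x_j(\gamma)$ belongs to $\cP_\gamma$. The array is \emph{monochromatic} if, for some flexible system, $\psi_j$ is constant on the admissible sets.

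A \emph{subgrid} of side $L$ is a product $\prod_\gamma A_\gamma$ of $L$-sets, which we identify with $[L]^\Gamma$. A monochromatic array remains monochromatic on any subgrid. We use the product Ramsey theorem~\cite[Section 5.1]{GRS}: given positive integers $r$, $L$, and $(a_\gamma)_{\gamma\in\Gamma}$, if $L'$ is large enough then every $r$-colouring of $\prod_\gamma\binom{[L']}{a_\gamma}$ is constant on $\prod_\gamma\binom{A_\gamma}{a_\gamma}$ for some $L$-sets $A_\gamma$. Thus, by passing to a subgrid, we can make constant a colouring of the points, or of the triples $x\ll y\ll z$, or of the pairs that differ only in a given coordinate.

\begin{lemma}\label{lem:down}
Let $w<j\leq k$. For every $L$ there is $L'$, independent of $t$ and $d$, such that if $\Omega_j$ contains a monochromatic $(L',t+1)$-array, then $\Omega_{j-1}$ contains a monochromatic $(L,t)$-array.
\end{lemma}

\begin{proof}
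Let $(B_x)$ be the array and $(\cP_\gamma)$ its flexible system. We pass to subgrids a bounded number of times, and take $L'$ so large that the final side is at least $\max\{L+1,j\}$.

Pick $b_x\in B_x$ for each $x$. On a subgrid, the comparison between $\delta(b_x,b_y)$ and $\delta(b_y,b_z)$ is the same for all $x\ll y\ll z$. We may assume that the former is always the smaller. Indeed, complementing all strings reverses the order of $\Omega_j$ and preserves $\delta$ and $\psi_j$. If we also reverse every coordinate of the grid and reflect the system, we obtain a monochromatic array with the opposite comparison.

Let $b$ be the chosen vertex at the top corner of the grid, and delete the top value of every coordinate. All remaining vertices $v$ are smaller than $b$, and we define $u(v)=\delta(v,b)\in\Omega_{j-1}$. By \eqref{eq:delta}, any two of them with $v<v'$ satisfy
\begin{equation}\label{eq:u}
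\text{either}\quad\delta(v,v')=u(v)<u(v')
\quad\text{or}\quad\delta(v,v')>u(v)=u(v').
\end{equation}
In particular $u$ is non-decreasing. Our assumption on triples gives
\begin{equation}\label{eq:strict}
u(b_x)<u(b_y)\quad\text{whenever }x\ll y.
\end{equation}
On a further subgrid, $u$ is injective either on every $B_x$ or on none.

\medskip
\noindent\emph{Case 1: $u$ is injective on every $B_x$.}
For $x\in[L]^\Gamma$ put $B'_x=u(B_x\setminus\{\max B_x\})$. If $x\leq y$ and $x\neq y$, then $\max B'_x<u(\max B_x)\leq\min B'_y$, so this is an $(L,t)$-array in $\Omega_{j-1}$. Equip it with the truncated system of Lemma~\ref{lem:flexible}.

An admissible set for the new array has the form $\{u(v_1)<\dots<u(v_{j-1})\}$. Here $v_i\in B_{x_i}\setminus\{\max B_{x_i}\}$, and the chain $x_1\leq\dots\leq x_{j-1}$ has tie set $D_\gamma\cap[j-2]$ in coordinate $\gamma$, for some $D_\gamma\in\cP_\gamma$. Obtain $x_j\in[L+1]^\Gamma$ from $x_{j-1}$ by adding $1$ in each coordinate $\gamma$ with $j-1\notin D_\gamma$, and let $v_j=\max B_{x_j}$. Then
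\[
u(v_{j-1})<u(\max B_{x_{j-1}})\leq u(v_j).
\]
So $v_1<\dots<v_j$, and these vertices form an admissible set for the original array. By \eqref{eq:u}, its $\delta$-sequence is the increasing sequence $u(v_1),\dots,u(v_{j-1})$. The two admissible sets therefore have the same colour, and the new array is monochromatic.

\medskip
\noindent\emph{Case 2: $u$ is injective on no $B_x$.}
We show that this case cannot occur. Choose $b'_x<b''_x$ in $B_x$ on which $u$ takes a common value $f(x)$. The function $f$ is non-decreasing on the grid. After passing to a subgrid, for each $\gamma$ it is either constant on all lines in direction $\gamma$ or strictly increasing on all of them. Let $\Gamma'$ be the set of directions of the second kind. For $x\leq y$, we then have $f(x)=f(y)$ if and only if $x$ and $y$ agree on $\Gamma'$. Writing $\mathbf{i}=(i,\dots,i)$, we see from \eqref{eq:strict} that
\[
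f(\mathbf1)\leq u(b_{\mathbf2})<u(b_{\mathbf3})\leq f(\mathbf4),
\]
and so $\Gamma'\neq\emptyset$.

Every choice of sets $D_\gamma\in\cP_\gamma$ yields an admissible set as follows. Let $x_1=\mathbf1$, and for $i<j$ obtain $x_{i+1}$ from $x_i$ by adding $1$ in each coordinate $\gamma$ with $i\notin D_\gamma$. Since the $D_\gamma$ are sparse, no point occurs three times. Let $v_i$ be $b'_{x_i}$ at the first occurrence of a point and $b''_{x_i}$ at the second. Then $\{v_1<\dots<v_j\}$ is admissible, and $u(v_i)=u(v_{i+1})$ exactly when $i$ belongs to
\[
J=\bigcap_{\gamma\in\Gamma'}D_\gamma.
\]

We claim that the peaks of this set are the elements of $J\cap[2,j-2]$. Let $i\in[2,j-2]$. If $i\notin J$, then \eqref{eq:u} gives $\delta_i=u(v_i)<u(v_{i+1})\leq\delta_{i+1}$, so $i$ is not a peak. If $i\in J$, then $i-1,i+1\notin J$, and \eqref{eq:u} gives
\[
\delta_{i-1}<u(v_i)<\delta_i
\quad\text{and}\quad
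\delta_{i+1}=u(v_{i+1})=u(v_i)<\delta_i.
\]
This proves the claim.

Now apply flexibility with some $\beta\in\Gamma'$ and $I=[2,2m+2]\subseteq[2,j-2]$, obtaining sets $D_\gamma$ and $X$ as in \eqref{eq:flexible}. Form one admissible set from the $D_\gamma$, and a second after replacing $D_\beta$ by $D_\beta\setminus X$. The replacement turns $J$ into $J\setminus X$. As $J$ meets $I\setminus X$, both sets have a peak, so neither is monotone. Their numbers of peaks differ by $|J\cap X|$, which lies between $1$ and $q$. Hence they have different colours, a contradiction.
\end{proof}

We can now define $F_t$. We do not know in advance which rich family a $q$-colouring will produce, so we give $F_t$ one coordinate for each of them. The device of taking a product over all possible colour classes comes from the work of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} on chromatic Ramsey numbers.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
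Let $(\cP_\gamma)_{\gamma\in\Gamma}$ list all rich families; there is at least one by Lemma~\ref{lem:rich}. Put $L_w=1$, and for $w<j\leq k$ let $L_j$ be the number $L'$ that Lemma~\ref{lem:down} provides for $L_{j-1}$. Choose $L\geq k$ large in terms of $L_k$ and $|\Gamma|$, and put $\Lambda=L^{|\Gamma|}$. All these numbers depend only on $k$ and $q$.

The vertex set of $F_t$ is $[L]^\Gamma\times[t]$. Distinct vertices $(x_1,i_1),\dots,(x_k,i_k)$ form an edge if, for every $\gamma\in\Gamma$, the tie set of $x_1(\gamma),\dots,x_k(\gamma)$ belongs to $\cP_\gamma$.

For the upper bound, apply Theorem~\ref{thm:blocks} with $n=\Lambda t$. The blocks $W_1,\dots,W_L$ induce a $q$-colouring of $\cD$, and by Lemma~\ref{lem:rich} one of its colour classes is $\cP_\gamma$ for some $\gamma$. Any injection that sends each vertex $(x,i)$ into $W_{x(\gamma)}$ maps all edges of $F_t$ to edges of that colour. Hence $r_k(F_t;q)\leq T_{2m+3}(t^c)$ for a suitable $c$.

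For the lower bound, put $t'=\lfloor t/\Lambda\rfloor$ and $d=t'-k$, and suppose that $\psi_k$ contains a monochromatic copy of $F_t$. Let $A_x\subseteq\Omega_k$ be the image of $\{x\}\times[t]$. We first find $t'$-sets $B_x\subseteq A_x$ lying in pairwise disjoint intervals of $\Omega_k$. To do so, scan $\Omega_k$ in increasing order until $t'$ elements of a single $A_x$ have appeared, and let these form $B_x$. Discard $A_x$ and everything scanned so far, and repeat. Each surviving set loses fewer than $t'$ elements per round, so all $\Lambda$ rounds can be completed.

Colour each pair of grid points that differ in just one coordinate according to the order of their sets $B_x$. As $L$ is large, there is a subgrid of side $L_k$ on which this colour depends only on the coordinate; this is the monotone array theorem of Fishburn and Graham~\cite{FG}. Reverse each coordinate $\gamma$ in which the sets decrease, and reflect the corresponding family $\cP_\gamma$. We obtain an $(L_k,t')$-array. The families are still rich, so they form a flexible system by Lemma~\ref{lem:flexible}. Every admissible set is the image of an edge of $F_t$, so the array is monochromatic.

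Applying Lemma~\ref{lem:down} a total of $k-w$ times, we find an array in $\Omega_w=[d]$ whose sets have size $t'-(k-w)>d$, which is absurd. Therefore $r_k(F_t;q+1)>T_{k-2m-2}(d)$, and the theorem follows on enlarging $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be large, let $R=r_k(F_t;q)$, and let $G$ consist of $R$ disjoint copies of $F_t$. Write $n=R|V(F_t)|$ for its order. In a $q$-colouring on $(q+1)n$ vertices we can remove $qR$ disjoint monochromatic copies of $F_t$ one at a time, since at least $n\geq R$ vertices always remain. Some $R$ of them share a colour, which proves (a).

For large $t$ we have $n\leq ct\,T_{2m+3}(t^c)\leq T_{2m+4}(t/c)$. Since $C=4m+5$,
\[
r_k(G;q+1)\geq T_{k-2m-2}(t/c)=T_{k-C}\big(T_{2m+4}(t/c)\big)\geq T_{k-C}(n).\qedhere
\]
\end{proof}

\section{Hedgehogs}\label{sec:hedgehogs}

In this section $k>s\geq2$ are arbitrary. As in~\cite{CFR,DGHY}, we colour a $k$-set according to the $s$-sets inside it. Those arguments use only that a $k$-set has $\binom ks$ subsets of size $s$. We gain by arranging that $s$-sets of different colours have small intersections, so that $q$ of them cannot fit into one $k$-set.

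A set $Z\subseteq\{0,1\}^N$ with $|Z|\geq2$ splits into a left and a right part at the first coordinate where its members disagree. Splitting repeatedly gives an ordered binary tree with leaf set $Z$, whose isomorphism type we call the \emph{shape} of $Z$. This description of stepping up follows He, Nie, Wigderson, and Yu~\cite{HNWY}. The next lemma is essentially theirs, and is close to~\cite[Theorem 2.2]{DGHY}; we include the short proof.

\begin{lemma}\label{lem:shapes}
Every set of at least $(2t)^{n-1}$ strings contains either a monotone $(t+1)$-set or subsets of all shapes with at most $n$ leaves.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $M=(2t)^{n-2}$ and suppose there is no monotone $(t+1)$-set. Split the set repeatedly, each time keeping the larger part. If both parts ever have size at least $M$, then both contain all shapes with at most $n-1$ leaves, and we are done. Otherwise we can make $2t-1$ splits, each discarding fewer than $M$ elements. Some $t$ of the discarded parts lie on the same side. One element from each of them, together with one surviving element, gives a monotone $(t+1)$-set, a contradiction.
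\end{proof}

\begin{lemma}\label{lem:overlap}
For all integers $p,q\geq2$ there is $A$ such that, for every $n$, there are shapes $\tau_1,\dots,\tau_q$ with $n$ leaves and the following property. A set of shape $\tau_i$ has at most $An^{1/p}$ elements in common with any monotone set, and with any set of shape $\tau_{i'}$ for $i'\neq i$.
\end{lemma}

\begin{proof}
Call a shape, or a set of that shape, \emph{$(a,b)$-bounded} if every path from the root takes at most $a$ left steps and at most $b$ right steps. This property passes to subsets. By Pascal's recurrence, the largest $(a,b)$-bounded shape has exactly $\binom{a+b}{b}$ leaves.

Let $b_i=p^i$ and $a_i=\lceil b_in^{1/b_i}\rceil$. Since $\binom{a_i+b_i}{b_i}\geq(a_i/b_i)^{b_i}\geq n$, there is an $(a_i,b_i)$-bounded shape $\tau_i$ with $n$ leaves. The tree of a monotone set has a path through all its internal vertices, so a monotone subset of a set of shape $\tau_i$ has at most $a_i+b_i+1=O(n^{1/p})$ elements. For $i<i'$, a non-empty intersection of sets of shapes $\tau_i$ and $\tau_{i'}$ is $(a_{i'},b_i)$-bounded. Its size is thus at most $(a_{i'}+1)^{b_i}=O(n^{b_i/b_{i'}})=O(n^{1/p})$. The implied constants depend only on $p$ and $q$.
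\end{proof}

Say that $s$-uniform hypergraphs $G_1,\dots,G_q$ on a common vertex set are \emph{$(t,g)$-scattered} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} every set of $t$ vertices contains an edge of each $G_i$, and
\item\label{S2} $|\bigcup_{i\in I}e_i|\geq s+(|I|-1)g$ for every non-empty $I\subseteq[q]$ and all choices of edges $e_i\in G_i$.
\end{enumerate}

\begin{lemma}\label{lem:scattered}
Let $p$, $q$, and $A$ be as in Lemma~\ref{lem:overlap}, and suppose that $s+1-qA(s+1)^{1/p}\geq g$. If there are $(t,g)$-scattered $s$-uniform hypergraphs on $N$ vertices, then there are $((2t)^s,g)$-scattered $(s+1)$-uniform hypergraphs on $2^N$ vertices.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_q$ be the given hypergraphs on $[N]$, and take shapes $\tau_i$ with $s+1$ leaves from Lemma~\ref{lem:overlap}. The hypergraph $G'_i$ on $\{0,1\}^N$ has two kinds of edges: the monotone $(s+1)$-sets whose $\delta$-values form an edge of $G_i$, and all sets of shape $\tau_i$.

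By Lemma~\ref{lem:shapes}, it suffices to check \ref{S1} on a monotone set $\{v_1<\dots<v_{t+1}\}$. By symmetry, assume its $\delta$-sequence increases. Some $\delta_{j_1}<\dots<\delta_{j_s}$ form an edge of $G_i$, and then $\{v_{j_1},\dots,v_{j_s},v_{t+1}\}\in G'_i$ by \eqref{eq:delta}.

For \ref{S2}, take $e_i\in G'_i$ for $i\in I$, and let $I_0$ index the edges of the first kind. If $I_0\neq\emptyset$, let $Z=\bigcup_{i\in I_0}e_i$. By \eqref{eq:delta}, $\delta$ takes at most $|Z|-1$ values on pairs from $Z$. These values include an edge of $G_i$ for each $i\in I_0$, so $|Z|\geq s+1+(|I_0|-1)g$. If $I_0=\emptyset$, let $Z$ be any one of the $e_i$. Now add the remaining edges to $Z$ one by one. By Lemma~\ref{lem:overlap}, each brings at least $s+1-qA(s+1)^{1/p}\geq g$ new vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hedgehog}]
We begin with the lower bound. Fix an integer $p\geq\max\{2,1/\eps\}$ and put $g=\lfloor\frac{k-s}{q-1}\rfloor+1$. Then $s+(q-1)g>k$ and $g\leq2(k-s)$. There is an integer $s_0=g+O(g^{1/p})$ such that the inequality in Lemma~\ref{lem:scattered} holds in every uniformity from $s_0$ onwards. Since $h=s-g+1$, we have $s-s_0\geq h-C'(k-s)^\eps$ for some $C'=C'(q,\eps)$. It is therefore enough to prove the lower bound $T_{s-s_0}(t)$, and we may assume $s>s_0$.

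On $t_0-1$ vertices, $q$ empty $s_0$-uniform hypergraphs are vacuously $(t_0,g)$-scattered. Apply Lemma~\ref{lem:scattered} a total of $s-s_0$ times, with $t_0=\lfloor t^{1/c}\rfloor$ for a large constant $c=c(s)$. This gives $(t,g)$-scattered $s$-uniform hypergraphs $G_1,\dots,G_q$ on $T_{s-s_0+1}(t_0-1)\geq T_{s-s_0}(t)$ vertices. By \ref{S2}, each $k$-set contains no edge of $G_i$ for some $i$, and we give it such a colour $i$. By \ref{S1}, the body of any copy of $H_t^{(k)}(s)$ contains an edge of every $G_i$, and the hedgehog edge extending it does not have colour $i$. So no copy is monochromatic.

For the upper bound we use a version of the piercing argument of~\cite{CFR,DGHY}. Let $n\leq kt^s$ be the order of the hedgehog, and put
\[
a=\max\{h,1\},\qquad R=r_a(t;q),\qquad N=2qnR^{s+1}.
\]
For large $t$ we have $N\leq T_h(t^{3s})$, by \eqref{eq:ER} if $a\geq2$ and because $R\leq qt$ if $a=1$.

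Consider a $q$-colouring of $K_N^{(k)}$. Call an $s$-set $S$ \emph{$i$-poor} if some set $Z_{S,i}$ of at most $n$ vertices outside $S$ meets every edge of colour $i$ containing $S$, and fix one such set. For a random $R$-set $U$, the expected number of triples $(S,i,z)$ with $S$ being $i$-poor, $z\in Z_{S,i}$, and $S\cup\{z\}\subseteq U$ is at most $qnN^s(R/N)^{s+1}<1$. Fix a set $U$ with no such triple. Then no edge of colour $i$ inside $U$ contains an $i$-poor set.

We claim that every $a$-subset of $U$ has a colour $i$ for which it lies in no $i$-poor subset of $U$. Otherwise it lies in an $i$-poor set $S_i\subseteq U$ for each $i\in[q]$. The union of the $S_i$ has at most $s+(q-1)(s-a)\leq k$ vertices, and a $k$-subset of $U$ containing it could receive no colour at all.

By the choice of $R$, there are now a $t$-set $B\subseteq U$ and a colour $i$ such that no $s$-subset of $B$ is $i$-poor. We can thus extend the $s$-subsets of $B$ in turn to edges of colour $i$, each time avoiding the rest of $B$ and all vertices added before. This builds a monochromatic hedgehog with body $B$.
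\end{proof}

\section{Concluding remarks}

Let $h(k)$ be the largest $h$ for which some infinite family of $k$-uniform hypergraphs has polynomial $2$-colour Ramsey numbers and $3$-colour Ramsey numbers at least $T_h(n^{\Omega(1)})$, where $n$ is the order. Theorem~\ref{thm:main} and \eqref{eq:ER} give $k-29\leq h(k)\leq k$. We have not optimized the constant, and the lower bound says nothing for $k\leq30$. About half of the loss comes from Theorem~\ref{thm:blocks}, and the rest from starting the stepping up at uniformity $2m+3$.

\begin{problem}
Determine $h(k)$. Is it equal to $k-1$ for all large $k$?
\end{problem}

Our constant grows with $q$ because Lemma~\ref{lem:rich} uses more ties when there are more colours. We do not know whether this is necessary.

\begin{problem}
Does Theorem~\ref{thm:main} hold with a constant $C$ that is independent of $q$?
\end{problem}

Finally, the error term in Theorem~\ref{thm:hedgehog} comes from the overlaps in Lemma~\ref{lem:overlap}, and we do not know whether it reflects the truth.

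\begin{problem}
For fixed $q\geq3$, is the tower height of $r_{2k+1}(\hat H_t;q)$ equal to $\frac{q-2}{q-1}k+O(1)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABP} P. Allen, S. Boyadzhiyska, and M. Pavez-Sign\'e. Ramsey numbers for 1-degenerate 3-graphs. arXiv:2507.23623, 2025.

\bibitem{BFS} D. Brada\v{c}, J. Fox, and B. Sudakov. The growth rate of multicolor Ramsey numbers of 3-graphs. arXiv:2312.13965, 2023.

\bibitem{BEL} S. A. Burr, P. Erd\H{o}s, and L. Lov\'asz. On graphs of Ramsey type. \emph{Ars Combin.}, 1:167--190, 1976.

\bibitem{CLT} J. Choi, H. Lee, and T. Tran. Tower heights for color-avoiding Ramsey numbers of monotone paths. arXiv:2605.12318, 2026.

\bibitem{CFR} D. Conlon, J. Fox, and V. R\"odl. Hedgehogs are not colour blind. \emph{J. Comb.}, 8:475--485, 2017.

\bibitem{DGHY} Q. Dubroff, A. Gir\~ao, E. Hurley, and C. Yap. Tower gaps in multicolour Ramsey numbers. \emph{Forum Math. Sigma}, 11:e84, 2023.

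\bibitem{ER} P. Erd\H{o}s and R. Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc. (3)}, 2:417--439, 1952.

\bibitem{FG} P. C. Fishburn and R. L. Graham. Lexicographic Ramsey numbers. \emph{J. Combin. Theory Ser. A}, 62:280--298, 1993.

\bibitem{FL} J. Fox and R. Li. On Ramsey numbers of hedgehogs. arXiv:1902.10221, 2019.

\bibitem{GKS} A. Gir\~ao, G. Kronenberg, and A. Scott. A multidimensional Ramsey theorem. \emph{Discrete Anal.}, Paper No. 21, 2024.

\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem{HNWY} X. He, J. Nie, Y. Wigderson, and H.-H. H. Yu. Off-diagonal Ramsey numbers for linear hypergraphs. arXiv:2507.05641, 2025.

\bibitem{MS} D. Mubayi and A. Suk. Constructions in Ramsey theory. \emph{J. Lond. Math. Soc. (2)}, 97:247--257, 2018.

\end{thebibliography}

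\end{document}
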